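\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newcommand{\en}[1]{\langle #1\rangle}
\newcommand{\up}[1]{\lfloor #1\rfloor}
\newcommand{\R}{\mathcal{R}}

\title{A Freudenthal--Hopf theorem for end and edge-end spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected, locally finite, vertex-transitive graph has either at most two ends or a Cantor set of them. This paper determines what happens without local finiteness, both for ends and for edge-ends. We prove that a space with more than two points is the end space of a connected vertex-transitive graph if, and only if, it is an end space that is homeomorphic to each of its non-empty clopen subspaces. Every such space is realized by a Cayley graph, and every end space embeds in one of them as a closed set. Edge-ends are far more rigid. Apart from spaces with at most two points, the edge-end spaces of connected vertex-transitive graphs are exactly the Baire spaces $\kappa^\omega$ and the compactified trees $\kappa^{\leq\omega}$, for $\kappa$ an infinite cardinal.
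\end{abstract}

\section{Introduction}
\paragraph{}
A \textbf{ray} of a graph $G$ is a one-way infinite path, and its subrays are its \textbf{tails}. Depending on whether rays are told apart by vertices or by edges, they give rise to two boundaries of $G$:

\begin{itemize}
\item \textbf{The end space $\Omega(G)$:} Following Halin \cite{halin}, two rays define the same \textbf{end} if they have tails in a common component of $G\setminus S$ for every finite $S\subseteq V(G)$. The ends with tails in one such component form a basic open set.
\item \textbf{The edge-end space $\Omega_E(G)$:} Following Hahn, Laviolette and \v{S}ir\'a\v{n} \cite{hls}, the \textbf{edge-ends} and their topology are defined in the same way, with $S$ ranging over the finite sets of edges.
\end{itemize}

Both spaces are Hausdorff and zero-dimensional, and they agree if $G$ is locally finite. Otherwise they may differ, even if $G$ is \textbf{vertex-transitive}, that is, even if its automorphism group has a single orbit on $V(G)$. For example, the connected graph whose blocks are countably infinite cliques, two of them at each vertex, has infinitely many ends and only one edge-end.

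The theory of ends began with the effect of symmetry on this boundary. Freudenthal \cite{freudenthal} and Hopf \cite{hopf} proved that a locally finite Cayley graph has at most two ends or a Cantor set of them, and the same holds for all connected, locally finite, vertex-transitive graphs (see \cite{abels}). For infinite degrees, Diestel, Jung and M\"oller \cite{djm} showed that the number of ends is still one, two or infinite. Later, Dunwoody and Kr\"on \cite{dk} extended Stallings' theorem to this setting, and Hamann \cite{hamann} described the end-transitive graphs. These results do not identify the spaces that take the place of the Cantor set.

Without symmetry, the possible spaces are by now well understood. Diestel \cite{diestel} asked which spaces are end spaces of graphs, and Pitz \cite{pitzchar} answered this by means of the representation theorem of Kurkofka and Pitz \cite{kp}; see also \cite{abgm,dfm}. Aurichi, Magalh\~aes J\'unior and Real \cite{amr} proved that the edge-end spaces form a proper subclass of the end spaces. That subclass was then described by Pitz \cite{pitzedge} and by Real \cite{real}.

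This paper answers Diestel's question for vertex-transitive graphs, for both boundaries. Recall that a space is \textbf{$h$-homogeneous} if it is homeomorphic to each of its non-empty clopen subspaces. The Cantor set has this property, and it turns out to be the only restriction that transitivity imposes on an end space:

\begin{thm}\label{main}
For a topological space $X$ with more than two points, the following are equivalent:
\begin{enumerate}
\item $X$ is homeomorphic to the end space of a connected vertex-transitive graph;
\item $X$ is homeomorphic to the end space of a connected Cayley graph;
\item $X$ is $h$-homogeneous and homeomorphic to the end space of some graph.
\end{enumerate}
\end{thm}

This class is large, since every end space is a closed subspace of one of its members. For edge-ends, in contrast, there is a short list. Given an infinite cardinal $\kappa$, let $\kappa^\omega$ be the countable power of the discrete space $\kappa$. Let $\kappa^{\leq\omega}$ be the set of all finite or infinite sequences in $\kappa$, with the compact topology generated by the sets $\{x: x\text{ extends }\sigma\}$, for finite $\sigma$, and by their complements. For $\kappa=\aleph_0$, the latter space is the Cantor set.

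\begin{thm}\label{mainedge}
A topological space with more than two points is homeomorphic to the edge-end space of a connected vertex-transitive graph if, and only if, it is homeomorphic to $\kappa^\omega$ or to $\kappa^{\leq\omega}$ for some infinite cardinal $\kappa$. All these spaces are realized by Cayley graphs.
\end{thm}

Section \ref{sec:hom} proves that both boundaries of a vertex-transitive graph are $h$-homogeneous. Section \ref{sec:cayley} contains the main construction, which recovers a Cayley graph from an $h$-homogeneous end space. Theorem \ref{mainedge} is proved in Section \ref{sec:edge}. Finally, Section \ref{sec:impl} determines the possible numbers of ends and shows that the strict inclusion of \cite{amr} persists among Cayley graphs. The two main theorems rely on the representation theorems of \cite{kp} and \cite{pitzedge}, which we state where they are needed.

\section{Boundaries of transitive graphs as $h$-homogeneous spaces}\label{sec:hom}
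\paragraph{}
In this section we prove the implication $(1)\Rightarrow(3)$ of Theorem \ref{main}, together with its edge counterpart:

\begin{thm}\label{necessary}
Let $G$ be a connected vertex-transitive graph, and let $X$ be either $\Omega(G)$ or $\Omega_E(G)$. If $X$ has more than two points, then $X$ is $h$-homogeneous.
\end{thm}

We refer to the two choices of $X$ as the \textbf{vertex case} and the \textbf{edge case}. For $C\subseteq V(G)$, let $\delta(C)$ be the set of edges leaving $C$, and let $N(C)$ be the set of their endpoints outside $C$. We call $C$ \textbf{admissible} if finitely many vertices cover $\delta(C)$, in the vertex case, or if $\delta(C)$ is finite, in the edge case. The points of $X$ whose rays have tails in an admissible set $C$ form a clopen set, which we denote by $\en{C}$. A \textbf{region} is a connected admissible set $C$ with $N(C)$ finite. Thus, the sets $\en{C}$ given by regions form a basis of $X$.

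The next two lemmas are standard and hold in any graph.

\begin{lemma}\label{nested}
Let $C_0\supseteq C_1\supseteq\cdots$ be non-empty connected admissible sets with empty intersection. Then the sets $\en{C_n}$ form a neighborhood basis at some point of $X$.
\end{lemma}
\begin{proof}
Pick $v_n\in C_n$ and a path from $v_n$ to $v_{n+1}$ within $C_n$. Every vertex lies on only finitely many of these paths. Hence, their union is infinite, connected and locally finite, and it contains a ray $r$. This ray has a tail in every $C_n$. Given a finite set $S$ of vertices, or of edges, some $C_n$ avoids $S$, or the endpoints of its edges. That $C_n$ lies in the component of $G\setminus S$ containing a tail of $r$.
\end{proof}

\begin{lemma}[cf.\ \cite{tw}]\label{finite}
For vertices $u,u'$ and $k\in\mathbb N$, only finitely many sets of $k$ vertices other than $u$ and $u'$, or of $k$ edges, separate $u$ from $u'$ minimally.
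\end{lemma}
\begin{proof}
We use induction on $k$, and may assume that $k>0$ and that there is a $u$--$u'$ path $P$. Each minimal separator $S$ contains one of the finitely many vertices or edges $x$ of $P$, and $S\setminus\{x\}$ is a minimal separator in $G\setminus\{x\}$.
\end{proof}

From now on in this section, $G$ and $X$ are as in Theorem \ref{necessary}. Fix a minimal finite set of vertices, or of edges, that separates two given points of $X$. Let $A$ and $B$ be the two components in which these points live. By minimality, $N(A)=N(B)$ in the vertex case, while $B=V(G)\setminus A$ in the edge case. We call \textbf{sides} the images of $A$ and $B$ under automorphisms of $G$. Every side is an infinite region, and the sides form at most two orbits.

The key point is that sides can be found deep inside any infinite region. Statements of this kind go back to Jung \cite{jung} and, for infinite degrees, to \cite{djm}. We give a full proof of the form we need:

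\begin{lemma}\label{sides}
Every infinite region $C$ properly contains a side $D$. In the vertex case, we can also require that $N(D)\subseteq C$.
\end{lemma}
\begin{proof}
In the edge case, fix an edge $ss'\in\delta(A)$. For each $v\in C$, choose an automorphism $g_v$ with $g_vs=v$. Each cut $g_v\delta(A)$ arises from only finitely many $v$. By Lemma \ref{finite}, we can then choose $v$ so that this cut separates no two vertices of $N(C)$, and so that $v$ is not incident with $\delta(C)$. One of $g_vA$ and $g_vB$ avoids $N(C)$. It is connected and contains exactly one of the vertices $g_vs,g_vs'\in C$, so it is a proper subset of $C$.

In the vertex case, every side $D$ has an opposite side $D^*$, disjoint from it and with $N(D^*)=N(D)$. We first observe the following:
\begin{quote}
$(*)$ If $C'$ is an infinite region and $s\in N(D)$, there is an automorphism $g$ such that $gs\in C'$ and one of $gD$, $gD^*$ is contained in $C'$.
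\end{quote}
Indeed, choose $g_v$ with $g_vs=v$ for each $v\in C'$. If both $g_vD$ and $g_vD^*$ meet $N(C')$, then $g_vN(D)$ minimally separates two vertices of $N(C')$. By Lemma \ref{finite}, this happens for only finitely many $v$. For any other $v$, one of the two sides avoids $N(C')$ and contains a neighbor of $v$, so it lies in $C'$.

For a side $D$, let $P(D)$ be the intersection of the sets $N(D')$ over all sides $D'\subseteq D$. We claim that $P(D)=\emptyset$. Suppose that $s\in P(D)$, and apply $(*)$ with $C'=D$. Since $gs\in D$, we have $gs\notin N(D)$. There are two possibilities:
\begin{itemize}
\item If $gD\subseteq D$, then $P(D)\subseteq P(gD)=gP(D)$. These finite sets have the same size, so they are equal. Then $gs\in P(D)\subseteq N(D)$, a contradiction.
\item If $gD^*\subseteq D$, then $N(gD)=N(gD^*)\subseteq D\cup N(D)$ avoids $D^*$. Hence, $D^*$ is contained in $gD$ or disjoint from $gD\cup N(gD)$. In the former situation, $g^{-1}D^*\subseteq D$ is a side whose neighborhood $g^{-1}N(D)$ omits $s$, a contradiction. In the latter, $gD$ avoids $N(D^*)=N(D)$. As $gD$ contains a neighbor of $gs\in D$, we obtain $gD\subseteq D$, which was already excluded.
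\end{itemize}

By $(*)$, the region $C$ contains a side. Choose a side $D\subseteq C$ with $N(D)\setminus C$ minimal. Every side $D'\subseteq D$ satisfies $N(D')\setminus C\subseteq N(D)\setminus C$, and so equality holds. Therefore, $N(D)\setminus C\subseteq P(D)=\emptyset$. As $N(D)\neq\emptyset$, the inclusion $D\subseteq C$ is proper.
\end{proof}

Nested sides give translations of $G$, and a translation cuts $X$ into two homeomorphic halves:

\begin{prop}\label{halves}
Every non-empty open set $U\subseteq X$ contains a set $\en{D}$, where $D$ is a side, such that $X\cong\en{D}\oplus\en{D}$. Moreover, $U$ contains a point with a countable neighborhood basis.
\end{prop}
\begin{proof}
Choose a region $C$ with $\emptyset\neq\en{C}\subseteq U$. Applying Lemma \ref{sides} three times gives three nested sides within $C$, two of which lie in the same orbit. Thus, there are a side $D\subseteq C$ and an automorphism $g$ with $gD\subsetneq D$ and, in the vertex case, with $N(gD)\subseteq D$.

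Write $D_n=g^nD$ for $n\in\mathbb Z$. Given two vertices $u$ and $u'$, only finitely many $D_n$ contain $u$ and omit $u'$. In the edge case this follows from Lemma \ref{finite}. In the vertex case, a fixed $u$--$u'$ path meets $N(D_n)$ for each such $n$, and the sets $N(D_n)\subseteq D_{n-1}\setminus D_n$ are disjoint. Consequently, $\bigcap_nD_n=\emptyset$ and $\bigcup_nD_n=V(G)$.

The complement of a side is connected. This is clear in the edge case. In the vertex case, $D^*\cup N(D)$ is connected, and every other component of $G\setminus N(D)$ has a neighbor in $N(D)$. By Lemma \ref{nested}, the sets $\en{D_n}$ then form a neighborhood basis at a point $x^+$, and their complements form one at a point $x^-$. The clopen sets $Y_n=\en{D_n}\setminus\en{D_{n+1}}$ are homeomorphic to each other through powers of $g$, and
$$\en{D}=\{x^+\}\cup\bigcup_{n\geq0}Y_n,\qquad X\setminus\en{D}=\{x^-\}\cup\bigcup_{n<0}Y_n.$$
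Mapping $x^+$ to $x^-$ and each $Y_n$ onto $Y_{-n-1}$ defines a homeomorphism $\en{D}\to X\setminus\en{D}$.
\end{proof}

The last step below is a known shifting argument, due to Matveev \cite{matveev} (see also \cite{medini}).

\begin{proof}[Proof of Theorem \ref{necessary}]
Since $|X|>2$, the sets $\en{D}$ of Proposition \ref{halves} have at least two points. Hence, $X$ has no isolated points, and any non-empty open set $U$ contains three disjoint sets of this form. Two of the three sides lie in the same orbit, so that $U$ contains a clopen copy of $X$.

Now let $W\subseteq X$ be non-empty and clopen, and set $Z=X\setminus W$. Some point $x\in W$ has a strictly decreasing clopen neighborhood basis $W=U_0\supsetneq U_1\supsetneq\cdots$. Each $U_n\setminus U_{n+1}$ contains a clopen copy $Z_n$ of $Z$. Map $Z$ homeomorphically onto $Z_0$, map each $Z_n$ onto $Z_{n+1}$, and fix all other points. This is a bijection $X\to W$ and a local homeomorphism away from $x$. Both it and its inverse map $U_{n+1}$ into $U_n$, so they are also continuous at $x$.
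\end{proof}

\section{Construction of Cayley graphs}\label{sec:cayley}
\paragraph{}
Since Cayley graphs are vertex-transitive, the following result completes the proof of Theorem \ref{main}:

\begin{thm}\label{sufficient}
Every $h$-homogeneous end space $X$ with more than one point is homeomorphic to the end space of a connected Cayley graph.
\end{thm}

Given a graph $H$ with vertex set $I$, let $\Gamma$ be the free product of groups of order two, with one generator for each $i\in I$. We define $\Sigma(H)$ as the Cayley graph of $\Gamma$ with respect to the generating set
$$I\cup\{ij: i\text{ and }j\text{ are adjacent in }H\}.$$
The generators in $I$ give a regular spanning tree. The remaining ones place a copy $H_\gamma$ of $H$ on the tree-neighbors $\{\gamma i:i\in I\}$ of each vertex $\gamma$. We will show that, for a suitable $H$ with $\Omega(H)\cong X$, passing from $H$ to $\Sigma(H)$ does not change the end space.

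Let $B_\gamma(i)$ be the vertex set of the component that contains $\gamma i$ when $\gamma$ is deleted from the spanning tree. For $J\subseteq I$, write $B_\gamma(J)=\bigcup_{i\in J}B_\gamma(i)$. In this section, admissible sets are always those of the vertex case.

\begin{prop}\label{sigma}
For every $\gamma\in\Gamma$, the space $\Omega(\Sigma(H))$ is the disjoint union of the clopen sets $\en{B_\gamma(i)}$, for $i\in I$, and of a closed copy of $\Omega(H)$ formed by the ends of $H_\gamma$. Moreover:
\begin{enumerate}
\item If $J$ is admissible in $H$, then $\en{B_\gamma(J)}$ is clopen. It consists of the copy of $\en{J}$ and of the sets $\en{B_\gamma(i)}$ with $i\in J$;
\item Let $\varepsilon\in\Omega(H)$, and let $\mathcal J$ be a family of connected admissible sets $J$ with $\varepsilon\in\en{J}$. If every finite subset of $I$ is avoided by a member of $\mathcal J$, then the sets $\en{B_\gamma(J)}$, for $J\in\mathcal J$, form a neighborhood basis at the copy of $\varepsilon$.
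\end{enumerate}
\end{prop}
\begin{proof}
Adjacent vertices of $\Sigma(H)$ have distance at most two in the spanning tree. Hence, for $i\neq j$, the only possible edge between $B_\gamma(i)$ and $B_\gamma(j)$ joins $\gamma i$ to $\gamma j$. In other words, $\Sigma(H)\setminus\{\gamma\}$ consists of $H_\gamma$ with a connected graph attached at each vertex $\gamma i$, and attached only there. In particular, each ray has a tail in $H_\gamma$ or in a single $B_\gamma(i)$.

An edge leaving $B_\gamma(J)$ is incident with $\gamma$ or is the copy of an edge leaving $J$, which proves (1). It follows that distinct ends of $H_\gamma$ remain distinct in $\Sigma(H)$. For (2), a finite set $S\subseteq\Gamma$ meets $B_\gamma(i)$ for only finitely many $i$. If $J\in\mathcal J$ avoids these indices, then $B_\gamma(J)$ is connected and avoids $S$. Finally, (1) and (2), applied to the regions of $H$, show that the ends of $H_\gamma$ carry the topology of $\Omega(H)$.
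\end{proof}

To choose $H$, we recall some terminology. An \textbf{order tree} is a partial order $T$ with a least element, its \textbf{root}, in which the nodes below any given node are well-ordered. It is \textbf{special} if it is a countable union of antichains. We write $\up{t}=\{u\in T:u\geq t\}$ and $\up{F}=\bigcup_{f\in F}\up{f}$, and we call $D\subseteq T$ \textbf{cofinal} if it meets every $\up{t}$. A \textbf{high-ray} is a non-empty down-closed chain with no largest element, and its \textbf{tops} are its minimal upper bounds.

The set $\R(T)$ of high-rays carries the topology generated by the sets $[t]=\{r\in\R(T):t\in r\}$ and their complements. A neighborhood basis at $r$ is given by the sets
$$[u,F]=[u]\setminus\bigcup_{f\in F}[f],\qquad\text{where }u\in r\text{ and }F\text{ is a finite set of tops of }r.$$

\begin{thm}[\cite{kp}, Theorem 1 and Sections 2, 4 and 5]\label{rep}
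Every end space is homeomorphic to $\R(T)$ for a special order tree $T$. For every special order tree $T$ there is a graph $H$ with vertex set $T$, called a uniform $T$-graph, such that:
\begin{itemize}
\item every interval $\{u:t\leq u\leq t'\}$ is connected in $H$;
\item every set $\up{t}\setminus\{t\}$ has finite neighborhood in $H$, so that $\up{t}$ is admissible;
\item the map $\varepsilon\mapsto\{t:\varepsilon\in\en{\up{t}}\}$ is a homeomorphism from $\Omega(H)$ onto $\R(T)$.
\end{itemize}
\end{thm}

Let $T$ and $H$ be as above, and let $G=\Sigma(H)$. For $Z\subseteq\R(T)$, we denote by $Z_\gamma$ its copy among the ends of $H_\gamma$. We regard the elements of $\Gamma$ as reduced words, and we let $E_\gamma$ be the clopen set of ends living in the set of words that begin with $\gamma$. Thus, $E_1=\Omega(G)$. For $w\in T$, put $E(\gamma,w)=\emptyset$ if $w$ is the last letter of $\gamma$, and $E(\gamma,w)=E_{\gamma w}$ otherwise. A \textbf{block} of $\Omega(G)$ is a clopen set of the form
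$$A(\gamma,t)=E_\gamma\cap\en{B_\gamma(\up{t})}=[t]_\gamma\cup\bigcup_{w\geq t}E(\gamma,w).$$
If $t$ is the root, then $A(\gamma,t)=E_\gamma$.

For a high-ray $r$, consider the sets $\up{u}\setminus\up{F}$, where $u\in r$ and $F$ is a finite set of tops of $r$. They are admissible in $H$, and they are connected because they are unions of intervals starting at $u$. Every finite set of nodes is avoided by one of them, since a node that lies above all of $r$ belongs to $\up{f}$ for some top $f$. By Proposition \ref{sigma}, the copy of $r$ in $H_\gamma$ has a neighborhood basis consisting of the clopen sets
\begin{equation}\label{basis}
O(u,F)=[u,F]_\gamma\cup\bigcup\{E(\gamma,w):w\in\up{u}\setminus\up{F}\}.
\end{equation}

For the rest of this section, $X=\R(T)$ is $h$-homogeneous with more than one point. In particular, it has no isolated points. After deleting the nodes that lie on no high-ray, and before choosing $H$, we may assume that every $[t]$ is non-empty. Write $T$ as a union of antichains $L_0,L_1,\dots$, and call a node \textbf{$n$-small} if no node of $L_0\cup\dots\cup L_n$ lies strictly above it. The set of $n$-small nodes is up-closed and cofinal.

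\begin{lemma}\label{small}
\leavevmode
\begin{enumerate}
\item If $O\subseteq[t]$ is non-empty and open, and $n\in\mathbb N$, then $[u]\subseteq O$ for some $n$-small node $u\geq t$.
\item If $t_0\leq t_1\leq\cdots$ and $t_{n+1}$ is $n$-small for all large $n$, then the down-closure of this sequence is a high-ray without tops.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), choose a basic neighborhood $[t',F]\subseteq O$ of some $r\in O$, with $t'\geq t$. If all its points were subsets of $r$, they would be well-ordered by inclusion, and the least one would be isolated. Hence, one of them contains a node $u\notin r$. Then $u>t'$ and $u$ is incomparable with each member of $F$, so that $[u]\subseteq O$. Now replace $u$ by an $n$-small node above it.

For (2), no node lies strictly above every $t_n$, since such a node would belong to some $L_k$. As $T$ has no maximal nodes, the sequence is also not eventually constant.
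\end{proof}

A block $A(\gamma,t)$ is a copy of $[t]$ with an extra clopen set placed next to each node. We wish to gather all these extra sets into disjoint small pieces, without changing where they accumulate. The following lemma makes this possible:

\begin{lemma}\label{assign}
Let $t\in T$, and let $D$ be a cofinal subset of $\up{t}$. There are an antichain $M\subseteq D$ and a map $\mu:\up{t}\to M$ such that:
\begin{enumerate}
\item $\mu(w)$ is comparable with $w$, for every $w\geq t$;
\item for every node $s$, only finitely many $w\geq t$ satisfy $w<s\leq\mu(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work within the tree $\up{t}$. By transfinite recursion, we partition it into convex chains, called \emph{threads}, each with a marked node in $D$. At each step, choose a minimal node $u$ not yet covered, a node $d\geq u$ in $D$, and a maximal chain through $d$. The part of that chain from $u$ upwards is the next thread, and $d$ is its marked node. The covered set is always down-closed, so the threads are disjoint.

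Declare $w$ and $w'$ equivalent if $[w]=[w']$. Each class $K$ is a convex chain. Its order type is at most $\omega$, since otherwise its first $\omega$ nodes would generate a high-ray that contains some, but not all, of $K$. For each $w\in K$, we choose a node $\sigma(w)>w$ that is the first node of its thread:
\begin{itemize}
\item Suppose that $K$ is finite, with largest node $k$. Every high-ray through $k$ contains a successor of $k$, so that $k$ has at least two successors. At most one of them continues the thread of $k$. We take another one as $\sigma(w)$, for all $w\in K$.
\item Suppose that $K$ is infinite, and let $r$ be its down-closure. Every high-ray through $\min K$ either equals $r$ or contains a top of $r$. As $r$ is not isolated, it has infinitely many tops. At most one of them fails to be the first node of its thread, because such a thread contains a final segment of $r$. We take distinct tops among the others as the nodes $\sigma(w)$, for $w\in K$.
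\end{itemize}
In both cases, $K$ is a final segment of the chain of nodes strictly below $\sigma(w)$. Hence, $\sigma(w)$ determines $K$, and $\sigma$ is finite-to-one.

Let $d(w)$ be the marked node of the thread that starts at $\sigma(w)$. For a fixed $s$, only finitely many $w$ satisfy $w<s\leq d(w)$. Indeed, if $s<\sigma(w)$, then $w$ is one of the finitely many nodes below $s$ in the class of $s$. Otherwise, $\sigma(w)$ is the first node of the thread of $s$.

Let $M$ be the set of minimal elements of the range of $d$. If $w\in\up{M}$, let $\mu(w)$ be the member of $M$ with $\mu(w)\leq w$. Otherwise, let $\mu(w)$ be the member of $M$ with $\mu(w)\leq d(w)$, so that $w<\mu(w)\leq d(w)$. Both assertions follow.
\end{proof}

Next, we describe how homeomorphisms will be assembled. Let $\{A_m\}_{m\in M}$ be a family of disjoint non-empty clopen subsets of a space $A$. Its \textbf{remainder} is $A\setminus\bigcup_mA_m$. A subset of $A$ is \textbf{saturated} if it contains each $A_m$ that it meets. We call the family \textbf{null} if every point of the remainder has a neighborhood basis of saturated open sets. Its \textbf{quotient} is the space obtained from $A$ by collapsing each $A_m$ to a point. Finally, families $\{A_m\}_{m\in M}$ in $A$ and $\{B_m\}_{m\in M}$ in $B$ are \textbf{matched} if both are null and some homeomorphism between their quotients sends each $A_m$ to $B_m$. The usual back-and-forth method for zero-dimensional spaces then takes this form:

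\begin{lemma}\label{bf}
Let $Y$ and $Y'$ be Hausdorff spaces. Suppose that pairs $(A_\tau,B_\tau)$ of non-empty clopen sets $A_\tau\subseteq Y$ and $B_\tau\subseteq Y'$ are indexed by the vertices of a rooted graph-theoretic tree, with $(Y,Y')$ at the root, so that:
\begin{enumerate}
\item for every $\tau$, the children of $\tau$ index matched families in $A_\tau$ and in $B_\tau$;
\item along every ray from the root, the sets $A_\tau$ form a neighborhood basis at a point of $Y$, and the sets $B_\tau$ form one at a point of $Y'$.
\end{enumerate}
Then $Y\cong Y'$.
\end{lemma}
\begin{proof}
Each point of $Y$ either lies in the remainder of a unique $A_\tau$, or is the point determined by a unique ray from the root. The same holds in $Y'$. We define $f:Y\to Y'$ by the homeomorphisms between the quotients on points of the first kind, and by (2) on points of the second kind. Then $f$ is a bijection with $f(A_\tau)=B_\tau$ for every $\tau$. In particular, it is continuous at points of the second kind.

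Let $y$ lie in the remainder of $A_\tau$, and let $O\subseteq B_\tau$ be a saturated open neighborhood of $f(y)$. Then $O$ is the preimage of an open subset of the quotient of $B_\tau$. The set $f^{-1}(O)$ is the preimage of the corresponding open subset of the quotient of $A_\tau$, so it is open. Thus, $f$ is continuous, and so is $f^{-1}$ by symmetry.
\end{proof}

The map $\mu$ provides the matched families that we need:

\begin{prop}\label{split}
Let $M$ and $\mu$ be as in Lemma \ref{assign}, and let $\gamma\in\Gamma$. For $m\in M$, put
$$A_m=[m]_\gamma\cup\bigcup\{E(\gamma,w):\mu(w)=m\}.$$
Then $A_m$ is the disjoint union of $A(\gamma,m)$ and of finitely many blocks $E_{\gamma w}$, with $\gamma w$ longer than $\gamma$. Moreover, the families $\{A_m\}_{m\in M}$ in $A(\gamma,t)$ and $\{[m]\}_{m\in M}$ in $[t]$ are matched.
\end{prop}
\begin{proof}
Since $M$ is an antichain, Lemma \ref{assign} shows that $\mu^{-1}(m)$ consists of $\up{m}$ and of finitely many nodes below $m$. This proves the first assertion. In particular, the sets $A_m$ are clopen, non-empty and disjoint. The remainders of the two families are $Z_\gamma$ and $Z$, where $Z=\{r\in[t]:r\cap M=\emptyset\}$. Hence, there is a natural bijection between the quotients. The collapsed points are isolated in both, so it remains to compare neighborhoods of a point $r\in Z$.

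Fix $u\in r$ with $u\geq t$, and a finite set $F$ of tops of $r$. Write $Q=\up{u}\setminus\up{F}$. As $r\cap M=\emptyset$, no member of $M$ lies strictly below a node of $\{u\}\cup F$. Therefore, $[m]\subseteq[u,F]$ if $m\in Q$, while $[m]\cap[u,F]=\emptyset$ otherwise. So $[u,F]$ is saturated, and the family $\{[m]\}_{m\in M}$ is null. The saturated subset of $A(\gamma,t)$ that corresponds to $[u,F]$ is
$$O'(u,F)=[u,F]_\gamma\cup\bigcup\{E(\gamma,w):\mu(w)\in Q\}.$$

Let $s\in\{u\}\cup F$. If $w\geq s$, then $\mu(w)$ is comparable with $s$ and not strictly below it, so that $\mu(w)\geq s$. If $\mu(w)\geq s$ but $w\not\geq s$, then $w<s\leq\mu(w)$, which happens for only finitely many $w$. Thus, $w\in Q$ is equivalent to $\mu(w)\in Q$ for all but finitely many $w$.

Consequently, $O'(u,F)$ differs from the set $O(u,F)$ of (\ref{basis}) by finitely many clopen sets $E(\gamma,w)$. It is therefore open, and after the removal of finitely many sets $A_m$ it is contained in $O(u,F)$. This shows that $\{A_m\}_{m\in M}$ is null. It also shows that $r$ has the same neighborhood basis in both quotients, namely the images of the sets $[u,F]$ with finitely many collapsed points removed.
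\end{proof}

\begin{proof}[Proof of Theorem \ref{sufficient}]
We apply Lemma \ref{bf} to $\Omega(G)$ and $X$, building two levels of the tree at each stage. A pair at stage $n$ consists of a block $A(\gamma,t)$ and of a non-empty clopen set $B\subseteq X$, and it comes with a node $b$ such that $B\subseteq[b]$. At stage $0$ we take $(E_1,X)$, with $b$ the root of $T$.

Consider such a pair at stage $n$. Since $X$ is $h$-homogeneous, there is a homeomorphism $\varphi:[t]\to B$. Let $D$ be the set of $n$-small nodes $m\geq t$ such that $\varphi([m])\subseteq[b_m]$ for some $n$-small node $b_m\geq b$. This set is cofinal in $\up{t}$. Indeed, given $u\geq t$, Lemma \ref{small} first yields an $n$-small $b'\geq b$ with $[b']\subseteq\varphi([u])$, and then an $n$-small $m\geq u$ with $[m]\subseteq\varphi^{-1}([b'])$.

Apply Lemma \ref{assign} to $D$. By Proposition \ref{split}, the families $\{A_m\}_{m\in M}$ in $A(\gamma,t)$ and $\{\varphi([m])\}_{m\in M}$ in $B$ are matched, and they form the next level. Each $A_m$ is a disjoint union of finitely many blocks. As $X$ has no isolated points, we can partition $\varphi([m])$ into the same number of non-empty clopen sets. These two finite partitions are matched. Their corresponding parts, with the node $b_m$, are the pairs at stage $n+1$.

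It remains to verify condition (2) of Lemma \ref{bf}. Along a ray, let $A(\gamma_n,t_n)$, $B_n$ and $b_n$ be the data at stage $n$. By Lemma \ref{small}, the nodes $b_n$ generate a high-ray $r$ without tops, so the sets $[b_n]$ form a neighborhood basis at $r$. The sets $B_n\subseteq[b_n]$ are non-empty, clopen and decreasing. Hence, they all contain $r$, and they form a neighborhood basis there too. For the blocks, there are two cases:
\begin{itemize}
\item If $\gamma_n$ is eventually equal to some $\gamma$, then, for large $n$, the node $t_{n+1}\geq t_n$ is $n$-small. These nodes generate a high-ray without tops. By (\ref{basis}), the blocks form a neighborhood basis at its copy in $H_\gamma$.
\item Otherwise, infinitely many of the blocks have the form $E_\gamma$, for longer and longer words $\gamma$, each extending the previous one. The sets of words beginning with them are connected and admissible, and have empty intersection. Lemma \ref{nested} then applies.
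\end{itemize}
Therefore, $\Omega(G)\cong X$.
\end{proof}

\section{Classification of the edge-end spaces}\label{sec:edge}
\paragraph{}
We now turn to Theorem \ref{mainedge}. In this section, trees are graph-theoretic. For a rooted tree $T$, the \textbf{cone} of a vertex $t$ consists of $t$, its descendants and the ends whose rays from the root pass through $t$. The cones and their complements generate a compact Hausdorff topology on $\|T\|=V(T)\cup\Omega(T)$. For infinite $\kappa$, the $\kappa$-regular tree satisfies $\Omega(T)\cong\kappa^\omega$ and $\|T\|\cong\kappa^{\leq\omega}$.

A vertex \textbf{edge-dominates} an edge-end if no finite set of edges separates them, so each vertex edge-dominates at most one edge-end. The \textbf{$\omega$-edge blocks} of a graph are its maximal sets of vertices no two of which can be separated by finitely many edges.

\begin{thm}[\cite{pitzedge}, Theorem 3.1]\label{edgerep}
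Let $G$ be a connected graph. There is a tree $T$ on the $\omega$-edge blocks of $G$, in which adjacent blocks are joined by an edge of $G$, together with a topological embedding $\Omega_E(G)\to\|T\|$. This embedding maps the undominated edge-ends onto $\Omega(T)$, and it maps each other edge-end to the block formed by the vertices that edge-dominate it.
\end{thm}

For a space $X$, let $\Delta(X)$ be the set of cardinalities of its partitions into non-empty clopen sets. Let $\Theta(X)$ be the set of characters of its points, where the \textbf{character} of a point is the least size of a neighborhood basis there. For $h$-homogeneous edge-end spaces, these two sets are complete invariants:

\begin{prop}\label{unique}
Let $T$ and $T'$ be rooted trees, and let $\Omega(T)\subseteq X\subseteq\|T\|$ and $\Omega(T')\subseteq X'\subseteq\|T'\|$. Suppose that $X$ and $X'$ are $h$-homogeneous with more than one point. If $\Delta(X)=\Delta(X')$ and $\Theta(X)=\Theta(X')$, then $X\cong X'$.
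\end{prop}
\begin{proof}
Write $X_t$ for the part of $X$ in the cone of $t$, and similarly for $X'$. Let $A\subseteq X_t$ be non-empty and clopen. The non-empty sets $A\cap X_c$, where $c$ is a child of $t$, form a null family in $A$, which we call \emph{standard}. Let $\lambda$ be its size. We claim that every non-empty clopen set $B\subseteq X'$ carries a family matched with it.
\begin{itemize}
\item If $t\notin A$, the standard family partitions $A\cong X$. Then $\lambda\in\Delta(X')=\Delta(B)$, and any partition of $B$ into $\lambda$ non-empty clopen sets will do.
\item If $t\in A$, then $\lambda$ is infinite, because $t$ is not isolated. The quotient is the one-point compactification of a discrete space of size $\lambda$, and $t$ has character $\lambda$. Hence, some $x\in X'$ has character $\lambda$. If $\lambda=\aleph_0$, take the successive differences of a strictly decreasing clopen neighborhood basis at $x$. If $\lambda$ is uncountable, then $x$ is a vertex of $T'$, and we take the standard family of $X'_x$. Either way, we obtain a matched family in some non-empty clopen subset of $X'$, and this subset is homeomorphic to $B$.
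\end{itemize}
The same holds with the roles of $X$ and $X'$ exchanged.

We now build the pairs $(A,B)$ of Lemma \ref{bf}, each with vertices $t$ and $t'$ such that $A\subseteq X_t$ and $B\subseteq X'_{t'}$. We start with $(X,X')$ and the two roots. At even levels, we split $A$ by its standard family, replace $t$ by the corresponding children, and choose a matched family in $B$. At odd levels we do the opposite. Along any ray of pairs, the vertices $t$ run through a ray of $T$. Its end belongs to $X$, and the sets $X_t$ form a neighborhood basis there. So do the decreasing non-empty clopen sets $A\subseteq X_t$. The same argument applies in $X'$, and Lemma \ref{bf} gives $X\cong X'$.
\end{proof}

The following special case could also be derived from the classical characterizations of the Cantor set and of the Baire spaces (see \cite{stone}):

\begin{corol}\label{trees}
If the end space $X$ of a tree is $h$-homogeneous and has more than one point, then $X$ is homeomorphic to the Cantor set or to $\kappa^\omega$ for some infinite $\kappa$.
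\end{corol}
\begin{proof}
We have $\Theta(X)=\{\aleph_0\}$. Let $\kappa_n$ be the number of non-empty sets $X_t$ with $t$ at level $n$. If every $\kappa_n$ is finite, then $X$ is compact and has the same invariants as the Cantor set. Otherwise, let $\kappa=\sup_n\kappa_n$. Then $X$ has a basis of size $\kappa$, and it has a countably infinite clopen partition. Its $n$-th part is homeomorphic to $X$, so it can be split into $\kappa_n$ non-empty clopen sets. Hence, $\Delta(X)$ consists of the non-zero cardinals up to $\kappa$, as does $\Delta(\kappa^\omega)$. Since $\kappa^\omega$ is $h$-homogeneous by Theorem \ref{necessary}, Proposition \ref{unique} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainedge}]
Let $\kappa$ be infinite. The $\kappa$-regular tree is a Cayley graph with edge-end space $\kappa^\omega$. Next, take a group $\Lambda$ of size $\kappa$, and the Cayley graph of $\Lambda*\mathbb Z_2$ generated by the non-trivial elements of both factors. It consists of cliques of size $\kappa$, joined by bridges in the pattern of the $\kappa$-regular tree. These cliques are its $\omega$-edge blocks, and every vertex edge-dominates the rays in its clique. By Theorem \ref{edgerep}, its edge-end space is $\kappa^{\leq\omega}$. In particular, $\kappa^{\leq\omega}$ is $h$-homogeneous, by Theorem \ref{necessary}.

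Conversely, let $G$ be connected and vertex-transitive, with more than two edge-ends. Then $X=\Omega_E(G)$ is $h$-homogeneous by Theorem \ref{necessary}. Let $T$ be given by Theorem \ref{edgerep}. If no vertex edge-dominates an edge-end, then $X\cong\Omega(T)$, and we are done by Corollary \ref{trees}.

Otherwise, by transitivity, every vertex edge-dominates exactly one edge-end. Then $X\cong\|T\|$ is compact, so that $\Delta(X)$ is the set of positive integers. Moreover, the automorphisms of $G$ act transitively on the edge-dominated edge-ends, which therefore share one infinite character $\kappa$. All other points have character $\aleph_0$, and some point has character $\aleph_0$ by Proposition \ref{halves}. Thus, $\Theta(X)=\{\aleph_0,\kappa\}$. These are the invariants of $\kappa^{\leq\omega}$, and Proposition \ref{unique} gives $X\cong\kappa^{\leq\omega}$.
\end{proof}

\section{Topological implications of Theorem \ref{main}}\label{sec:impl}
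\paragraph{}
First, the count ``one, two or infinitely many'' of \cite{djm} can be made exact:

\begin{corol}
The numbers of ends of connected vertex-transitive graphs are precisely $0$, $1$, $2$ and the cardinals $\kappa^{\aleph_0}$ with $\kappa$ infinite. The same holds for edge-ends.
\end{corol}
\begin{proof}
Finite cycles, the square grid, the double ray and the regular trees realize all these values. For edge-ends, Theorem \ref{mainedge} excludes any other. Now let $X=\R(T)$ be an $h$-homogeneous end space with more than two points, where $T=\bigcup_nL_n$ is as in Section \ref{sec:cayley}, and let $\kappa=|T|$. Chains of $T$ are countable, so $|X|\leq\kappa^{\aleph_0}$.

The space $X$ contains a sequence of disjoint non-empty clopen sets. The $n$-th of them is homeomorphic to $X$, so it contains $|L_n|$ disjoint non-empty clopen sets. Hence, $X$ contains $\kappa$ such sets, and so does every $[t]$. By Lemma \ref{small}, there is an antichain of size $\kappa$ above every node. Iterating this $\omega$ times produces $\kappa^{\aleph_0}$ distinct high-rays.
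\end{proof}

A metrizable end space is always the end space of a tree \cite{kmp}, and the end space of a countable graph is second-countable. Theorem \ref{main} and Corollary \ref{trees} therefore give:

\begin{corol}
Let $G$ be a connected vertex-transitive graph with more than two ends. If $\Omega(G)$ is metrizable, then it is homeomorphic to the Cantor set or to some $\kappa^\omega$. If $G$ is countable, then $\Omega(G)$ is homeomorphic to the Cantor set or to $\omega^\omega$. \qed
\end{corol}

Beyond the metrizable case, symmetry excludes no closed subspace at all. We recall from Theorem 4.1 of \cite{amr} that every first-countable Lindel\"of edge-end space is metrizable. For ends, this fails already among Cayley graphs:

\begin{corol}
Every end space is homeomorphic to a closed subspace of the end space of a connected Cayley graph. Moreover, some connected Cayley graph has a compact, first-countable and non-metrizable end space, which is therefore not the edge-end space of any graph.
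\end{corol}
\begin{proof}
The first assertion is part of Proposition \ref{sigma}. For the second, we use the order tree $T$ from the final example of \cite{amr}, obtained from the binary tree by placing a chain of type $\omega$ above each branch. It is special, and $\R(T)$ is the Alexandroff duplicate of the Cantor set. Let $H$ be a uniform $T$-graph and $G=\Sigma(H)$. Then $\Omega(G)$ contains $\R(T)$, so it is not metrizable.

Every end of $G$ is an end of some $H_\gamma$, or lies in the sets $E_\gamma$ for an increasing sequence of words. As each high-ray of $T$ is countable and has at most one top, (\ref{basis}) and Lemma \ref{nested} show that $\Omega(G)$ is first-countable.

Finally, fix an open cover of $\Omega(G)$, and call a block \emph{bad} if finitely many members do not cover it. Suppose that $E_\gamma$ is bad, and take a maximal chain $r$ of nodes $t$ such that $A(\gamma,t)$ is bad. This chain is down-closed. If it had no largest node, then some member of the cover would contain a set $O(u,F)=A(\gamma,u)\setminus\bigcup_{f\in F}A(\gamma,f)$ as in (\ref{basis}). Then $A(\gamma,f)$ would be bad for some top $f$ of $r$, against maximality. So $r$ has a largest node $t$. The block $A(\gamma,t)$ is the union of $E(\gamma,t)$ and of the blocks of the finitely many successors of $t$, which are not bad. Hence, $E(\gamma,t)=E_{\gamma t}$ is bad.

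If $E_1=\Omega(G)$ were bad, we would thus obtain an increasing sequence of words $\gamma$ with every $E_\gamma$ bad. By Lemma \ref{nested}, these sets would form a neighborhood basis at some end, which is a contradiction. Therefore, $\Omega(G)$ is compact.
\end{proof}

\end{document}
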